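# A stable range theorem for nuclear dimension, and vector bundles over quantum projective spaces and quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that over a separable unital C\*-algebra of finite nuclear dimension, cancellation of full projections can fail only because of finite-dimensional representations in which they have small rank. A relative form of the theorem measures the failure exactly. We use it to classify all finitely generated projective modules over the multipullback quantum projective spaces and spheres, in every dimension and with every twist, and over the q-deformations of all simply connected compact Lie groups.

## 1. Introduction

"Module" means finitely generated projective module. We identify isomorphism classes of modules with Murray–von Neumann classes of projections in matrix algebras. An element is *full* if it lies in no proper closed ideal. The C\*-algebras in all statements are separable.

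### What was known

Sheu [Sh1] classified the modules over the quantum projective line $\mathbb P^1(\mathcal T)$ and posed the problem for $\mathbb P^d(\mathcal T)$. In [Sh2], using stable rank estimates of Nagy and Nistor, he proved that modules over $C(S_H^{2m+1})$ of rank greater than $\lfloor m/2\rfloor+3$ are free. He also found part of the positive cone of $K_0(C(\mathbb P^d(\mathcal T)))$, and asked what happens in low rank and for the twisted spheres. In [Sh3] he classified the modules over the Vaksman–Soibelman spheres, including $SU_q(2)$. The K-groups of all the spaces considered here are known [HNPSZ, NT]; for generators in the multipullback case see [DHMZ].

Classically, vector bundles whose rank is at least half the dimension of the base are classified by K-theory. Phillips [Ph] extended this to recursive subhomogeneous algebras. Full projections also cancel over non-rational noncommutative tori [Ri] and over $\mathcal Z$-stable algebras [J]. A recent preprint [OAI] proves the conjecture of Robert and Tikuisis [RT] that finite nuclear dimension implies $\mathcal Z$-stability in the absence of elementary subquotients, so Jiang's theorem applies to those algebras. For simple pure algebras see [EHSSTW]. None of these results covers the quantum spaces above, which have copies of the compact operators as subquotients.

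### The general theorem

For $\xi\in K_0(A)$ and a finite-dimensional irreducible representation $\pi$, write $\operatorname{rk}_\pi\xi=\pi_*\xi\in\mathbb Z$. For a projection $e$, let $U(e)$ be the unitary group of its corner. Bars denote images in a quotient.

**Theorem A.** *Let $A$ be unital with $\dim_{\rm nuc}A\le n$, and put $N=20(n+1)^3$. Let $\xi\in K_0(A)$ satisfy $\tau(\xi)>0$ for every tracial state $\tau$ (there may be none).*

1. *If $\operatorname{rk}_\pi\xi>N$ for every finite-dimensional irreducible $\pi$, then $\xi$ is the class of a full projection, unique up to equivalence.*
2. *More generally, let $J$ be an ideal such that $\operatorname{rk}_\pi\xi>N$ for every finite-dimensional irreducible $\pi$ with $\pi(J)\ne0$. Let $e$ be a full projection over $A/J$ with $[e]=\bar\xi$. Then the classes of full projections $p$ with $[p]=\xi$ and $\bar p\sim e$ form a nonempty torsor under*
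$$K_1(A/J)\big/\big(\operatorname{im}K_1(A)+\operatorname{im}U(e)\big).$$

There is no hypothesis on ideals, finiteness or subquotients. We have not optimized $N$.

Call $A$ *K-stable* if all the inclusions $U_k(A)\to U_{k+1}(A)$ are weak homotopy equivalences.

**Corollary B.** *A unital C\*-algebra of finite nuclear dimension is K-stable if and only if it has no nonzero finite-dimensional representation. In that case, full projections with the same $K_0$-class are equivalent.*

In particular, properly infinite unital algebras of finite nuclear dimension are $K_1$-injective. Without the dimension hypothesis, this question of Blanchard, Rohde and Rørdam was recently answered negatively [PI].

### Quantum spaces

Let $\mathcal T$ be the Toeplitz algebra. Let $G$ be a simply connected compact Lie group, $H$ a closed subgroup that is Poisson–Lie for the standard structure (for example $H=1$), and $0<q<1$. We consider
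$$\mathcal T^{\otimes d},\qquad C(S_H^{2d-1})\ \ (d\ge2),\qquad C(\mathbb P^d(\mathcal T)),\qquad C(G_q/H_q)\ \ (d=\operatorname{rank}G-\operatorname{rank}H),\tag{1}$$
and the $\theta$-twisted versions of the first three. Definitions are recalled in §6.

Each algebra has a symbol map $\sigma$ onto $C(\mathbb T^d)$, or onto a noncommutative $d$-torus in the twisted case. Let $\kappa\in\{1,2,\dots,\infty\}$ be the dimension of the irreducible representations of that torus; without a twist, $\kappa=1$. We shall see that every $\xi\in K_0(A)$ satisfies $\sigma_*\xi=r[1]$ for an integer $r$, its *rank*.

**Theorem C.** *Let $A$ be one of these algebras and let $\xi\in K_0(A)$ have rank $r\ge1$.*

1. *In the untwisted case, the isomorphism classes of modules of class $\xi$ are in bijection with the set $[\mathbb T^d,U/U(r)]$ of homotopy classes of maps. Here $U$ is the stable unitary group.*
2. *In all cases, there is exactly one such class if $2\kappa r\ge d$, and there are infinitely many otherwise.*

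This answers both questions of [Sh2]. For example:

- The rank-one modules over $\mathbb P^d(\mathcal T)$ are parametrized by $\mathbb Z^d\times\mathbb Z^{2^{d-1}-d}$, and K-theory sees only the first factor.
- $C(G_q)$ has non-free stably free modules of positive rank exactly when $\operatorname{rank}G\ge3$.

**Theorem D** in §6 classifies all modules over these algebras, including those of rank zero. Finally we determine the positive cone.

**Theorem E.** *$K_0(C(\mathbb P^d(\mathcal T)))$ is isomorphic to the group of integer-valued polynomials of degree at most $d$. The positive cone corresponds to $0$ together with the polynomials with positive leading coefficient.*

## 2. Preliminaries

$T(A)$ is the set of tracial states, extended to matrices without normalization, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. We write $\langle a\rangle$ for the Cuntz class of a positive matrix $a$ and $\operatorname{her}(a)$ for the hereditary subalgebra it generates. We use the following standard facts.

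- $\langle a+b\rangle\le\langle a\rangle+\langle b\rangle$, with equality if $ab=0$.
- If $h\le h'$ are self-adjoint, then $\langle h_+\rangle\le\langle h'_+\rangle$.
- If $\langle a\rangle\le\langle b\rangle$ and $\varepsilon>0$, then $\langle(a-\varepsilon)_+\rangle\le\langle(b-\delta)_+\rangle$ for some $\delta>0$. Also $(a-\varepsilon)_+=y^*y$ for some $y$ with $yy^*\in\operatorname{her}(b)$.
- The spectrum $\hat B$ is locally compact. The functions $\pi\mapsto\|\pi(x)\|$ are lower semicontinuous, also for multipliers $x$. For $x\in B$ and $\delta>0$, the set $\{\pi:\|\pi(x)\|\ge\delta\}$ is compact.
- (Glimm's lemma.) If $\pi\in\hat B$ has dimension at least $k$, there is a completely positive contractive (c.p.c.) order zero map $\varphi:M_k\to B$ with $\|\pi\varphi(1)\|=1$.

If $A$ is unital and $b$ is full, the spectrum of $\operatorname{her}(b)$ is identified with the compact space $\hat A$. Finite-dimensional representations correspond to each other, because $\pi(1)$ is compact whenever $\pi(b)$ is.

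Nuclear dimension does not increase on passing to quotients, hereditary subalgebras, stabilizations or unitizations. Its finiteness is preserved by extensions, and $\dim_{\rm nuc}C(Y,A)+1\le(\dim Y+1)(\dim_{\rm nuc}A+1)$ [WZ].

We need Robert's comparison theorem [Ro]. If $\dim_{\rm nuc}A\le n$, then:

**(R1)** If $(k_i+1)\langle c\rangle\le k_i\langle b_i\rangle$ for $i=0,\dots,n$ and some integers $k_i\geq 1$, then $\langle c\rangle\le\sum_i\langle b_i\rangle$.

**(R2)** If $A$ is unital, $b_0,\dots,b_n$ are full, and $d_\tau(c)<d_\tau(b_i)$ for all $i$ and all $\tau\in T(A)$, then $\langle c\rangle\le\sum_i\langle b_i\rangle$.

(R2) follows from (R1) as in [Ro, Lemma 1]. Indeed, quasitraces on $A$ are traces. So each normalized state $\lambda$ on the Cuntz classes of positive matrices gives a $\tau\in T(A)$ with
$$\lambda\langle(c-\varepsilon)_+\rangle\le d_\tau(c)<d_\tau(b_i)\le\lambda\langle b_i\rangle.$$
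By [OPR, Proposition 2.1], $(c-\varepsilon)_+$ then satisfies the hypothesis of (R1).

## 3. General position and orthogonal full elements

On an $n$-dimensional space, any $n+1$ functions can be perturbed so that they have no common zero. We begin with a noncommutative version.

**Lemma 1.** *Let $A$ be unital with $\dim_{\rm nuc}A\le n$. Let $x_0,\dots,x_n\in A$, let $0\le a\le1$, and let $\delta,\varepsilon\in(0,1)$. There are $t_0,\dots,t_n\in A_+$ of norm at most $\varepsilon$ such that every $\pi\in\hat A$ with $\|\pi(a)\|\ge\delta$ satisfies $\pi(x_i+at_ia)\ne0$ for some $i$.*

*Proof.* Put $\rho=\delta^2/(2n+2)$ and $\beta=\varepsilon\rho^2/2$. Approximate the identity by $\Phi=\varphi\psi$, where $\psi:A\to F=F_0\oplus\dots\oplus F_n$ is c.p.c., $F$ is finite-dimensional, and each $\varphi|_{F_i}$ is c.p.c. of order zero. For a central projection $z\in F$, put $\Phi_z=\varphi(z\psi(\cdot))$ and $T_z=\Phi_z(1)$.

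Apply Cauchy–Schwarz for the form $(u\otimes v,u'\otimes v')\mapsto v^*\Phi_z(u^*u')v'$ to the vectors $1\otimes1$ and $x\otimes1-1\otimes x$. Since $\Phi-\Phi_z$ is completely positive, this gives
$$\|\Phi_z(x)-T_zx\|^2\le(n+1)\,\|\Phi(x^*x)-\Phi(x^*)x-x^*\Phi(x)+x^*\Phi(1)x\|.$$
Write $\approx$ for errors that tend to zero, uniformly in $z$, as the approximation improves. Then $T_zx\approx\Phi_z(x)$ for $x\in\{x_0,\dots,x_n,a,a^2\}$. Taking adjoints gives $T_za\approx aT_z$.

Let $z_i$ be the sum of the minimal central projections $z\in F_i$ with $\|z\psi(x_i)\|<\beta$. Put $t_i=\varepsilon T_{z_i}$.

Suppose $\|\pi(a)\|\ge\delta$. Distinct blocks of $F_i$ have orthogonal images under $\varphi$. So there are an index $i$ and a minimal central $z\in F_i$ with $\|\pi\Phi_z(a^2)\|\ge\rho$. In particular $\|\pi\varphi(z)\|\ge\rho$. We have
$$T_z(x_i+at_ia)\approx\Phi_z(x_i)+\varepsilon T_zT_{z_i}a^2.$$

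If $z\not\le z_i$, the last term is zero. The structure theorem for order zero maps gives
$$\|\pi\Phi_z(x_i)\|=\|\pi\varphi(z)\|\,\|z\psi(x_i)\|\ge\rho\beta.$$

If $z\le z_i$, then $\|\Phi_z(x_i)\|<\beta$ and $T_zT_{z_i}=T_z^2$. Moreover
$$\varepsilon\|\pi(T_z^2a^2)\|\ge\varepsilon\|\pi(T_za^2)\|^2\approx\varepsilon\|\pi\Phi_z(a^2)\|^2\ge2\beta.$$

In both cases $\pi(x_i+at_ia)\neq0$, provided the errors are small compared with $\rho\beta$. ∎

**Lemma 2.** *Let $\dim_{\rm nuc}B\le n$, and let $Y\subset\hat B$ be a compact set of representations of dimension at least $n+2$. The self-adjoint $h\in B$ such that $\pi(h)$ is non-scalar for all $\pi\in Y$ form a dense open subset of $B_{sa}$.*

*Proof.* For $M\ge\|h\|$ we have
$$\operatorname{dist}(\pi(h),\mathbb R1)=\tfrac12\big(\|M+\pi(h)\|+\|M-\pi(h)\|\big)-M.$$
This is lower semicontinuous in $\pi$ and 1-Lipschitz in $h$, which proves openness for every compact $Y$.

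By Glimm's lemma, $Y$ is covered by finitely many compact sets $\{\pi:\|\pi\varphi(1)\|\ge1/2\}$ with $\varphi:M_{n+2}\to B$ c.p.c. of order zero. It suffices to prove density for one such set.

Index the matrix units by $\{\bullet,0,\dots,n\}$. Put $c=\varphi(e_{\bullet\bullet})$ and $f_i=\varphi(e_{\bullet i})$, so that $cf_i^*=0$ and $f_if_j^*=\delta_{ij}c^2$. Given $h$, apply Lemma 1 in the unitization with $x_i=chf_i^*$, $a=c^2$ and $\delta=1/4$. The element
$$h'=h+\sum_i(ct_if_i+f_i^*t_ic)\in B$$
is as close to $h$ as we like, and $ch'f_i^*=x_i+at_ia$. If $\pi(h')$ were scalar, all these elements would vanish under $\pi$. ∎

The next lemma answers, for unital algebras, the question on orthogonal full elements in the introduction of [RT].

**Lemma 3.** *Let $A$ be unital with $\dim_{\rm nuc}A\le n$, and let $b\in A_+$ be full. If $B=\operatorname{her}(b)$ has no irreducible representation of dimension less than $n+2$, then $B$ contains two orthogonal full positive elements.*

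*Proof.* By compactness of $\hat A$, there is an $\varepsilon>0$ such that $\pi((b-\varepsilon)_+)$ has rank at least $n+2$ for all $\pi\in\hat A$. Lemma 2 gives a self-adjoint $h\in B_0=\operatorname{her}((b-\varepsilon)_+)$ that is non-scalar in every irreducible representation of $B_0$.

We average in the manner of Dixmier. Choose $(u_j)_{j\ge1}$ dense in the unitary group of $B+\mathbb C1$, and put
$$h'=h-\sum_j2^{-j}u_j^*hu_j\in B.$$
We claim that $h'_+$ and $h'_-$ are full. It suffices to show that they are nonzero in each simple quotient of $A$. Pass to such a quotient. Then $B$ is simple, and $h$ is not a scalar multiplier of $B$.

The supremum $M$ of $\omega(h)$ over the states $\omega$ of $B$ is attained. This is clear if $B$ is unital or $M>0$. If $B$ is non-unital, the spectrum of $b$ meets $(0,\varepsilon)$, so some state vanishes on $B_0$. That settles the remaining case.

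Let $\omega$ attain $M$. Then $\omega(u_j^*hu_j)\le M$ for all $j$. If equality always held, the positive operator $M-h$ would kill all the vectors $u_j\Omega$ in the GNS representation, and so would vanish there. This is impossible because that representation is faithful. Hence $\omega(h')>0$, and $h'_+\ne0$. The same argument applied to $-h$ gives $h'_-\ne0$. ∎

**Lemma 4.** *Let $A$ be unital, of finite nuclear dimension $n$, with $T(A)=\emptyset$. If $b\in M_m(A)_+$ is full, then $\operatorname{her}(b)$ contains a full element $z$ with $z^2=0$.*

*Proof.* No full hereditary subalgebra of $M_m(A)$ has a finite-dimensional irreducible representation. Repeated use of Lemma 3 therefore gives $2n+2$ orthogonal full positive elements in $\operatorname{her}(b)$. By (R2), the sum of any $n+1$ of them Cuntz-dominates $1_A$. So $\operatorname{her}(b)$ contains two orthogonal projections equivalent to $1_A$. Let $z$ be a partial isometry between them. ∎

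## 4. Comparison with a full complement

In this section $A$ is unital and $\dim_{\rm nuc}A\le n$. The idea of cutting out a piece of small trace comes from Winter and from [RT, §3], where purely infinite quotients had to be excluded. Section 3 lets us drop that restriction.

**Lemma 5.** *Let $b\in M_m(A)_+$ be full and $B=\operatorname{her}(b)$. Let $a\in B_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, and let $\delta>0$. There are orthogonal $a',b'\in B_+$ such that $b'$ is full and*
$$\langle(a-\delta)_+\rangle\le2\langle a'\rangle,\qquad\langle b\rangle\le\langle a\rangle+\langle b'\rangle.$$

*Proof.* By the trace inequality, $a$ is singular in each finite-dimensional irreducible representation of $B$. So the open sets $\{\pi:\pi(a)\ne\delta/2\}$ and $\{\pi:\dim\pi\ge n+2\}$ cover $\hat B$. Shrink them to compact sets that still cover. On the first, $\|\pi(a)-\delta/2\|$ has a positive lower bound. Applying Lemma 2 to the second, we find $t\in B_{sa}$ with $\|t\|\le\delta/4$ such that
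$$h=a+t-\delta/2$$
is nonzero in every irreducible representation of $B$.

The elements $a_0=h_+$ and $b_0=h_-^{1/2}bh_-^{1/2}$ of $B$ are orthogonal. Their sum is full, since $b$ is injective in each irreducible representation of $B$. From $a-\delta\le h$ and $a+h_-\ge a-h\ge\delta/4$ we get
$$\langle(a-\delta)_+\rangle\le\langle a_0\rangle,\qquad\langle b\rangle\le\langle a\rangle+\langle b_0\rangle.$$

Let $I$ be the ideal of $A$ generated by $b_0$. If $I=A$, take $a'=a_0$ and $b'=b_0$. Otherwise, $A/I$ has no tracial state because $d_\tau(b_0)>0$ for all $\tau$, and $a_0$ is full modulo $I$. Square-zero elements lift from quotients [AP]. So Lemma 4 gives $z\in\operatorname{her}(a_0)$ with $z^2=0$ that is full modulo $I$. Choose $\eta>0$ such that $(z^*z-\eta)_+$ is still full modulo $I$. Put
$$g=(1-z^*z/\eta)_+^{1/2},\qquad a'=ga_0g,\qquad b'=b_0+(z^*z-\eta)_+.$$
Then $b'$ is full and orthogonal to $a'$. Since $gz=z$, we have $zz^*\in\operatorname{her}(a')$. Since $g^2+z^*z/\eta\ge1$, we conclude that $\langle a_0\rangle\le\langle a'\rangle+\langle z^*z\rangle\le2\langle a'\rangle$. ∎

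Put $\gamma_n=(n+1)^2(2n+3)$. Note that $\gamma_n\le\gamma_{2n+1}\le N$.

**Proposition 6.** *Let $b,c$ be positive matrices over $A$, with $b$ full and $\gamma_nd_\tau(c)<d_\tau(b)$ for all $\tau\in T(A)$. For each $\varepsilon>0$ there are a matrix $y$ and a full positive $b'\in\operatorname{her}(b)$ with*
$$y^*y=(c-\varepsilon)_+,\qquad yy^*\in\operatorname{her}(b),\qquad b'y=0.$$

*Proof.* Let $\tilde c$ be the direct sum of $2n+3$ copies of $c$. We construct full positive elements $b_0=b,b_1,\dots,b_{n+1}$ and positive elements $a_0,\dots,a_n$. We require that $a_i$ and $b_{i+1}$ be orthogonal elements of $\operatorname{her}(b_i)$, and that
$$\langle(\tilde c-\varepsilon/2)_+\rangle\le(2n+2)\langle a_i\rangle,\qquad d_\tau(b_i)>(n+1-i)(n+1)\,d_\tau(\tilde c).\tag{2}$$

Suppose $b_i$ is given, with $i\le n$. By (R2), $\langle\tilde c\rangle\le(n+1)\langle b_i\rangle$. Hence $(\tilde c-\varepsilon/4)_+=\sum_{j=0}^nz_j^*z_j$ with $z_jz_j^*\in\operatorname{her}(b_i)$. The element $a=\sum_jz_jz_j^*$ satisfies
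$$\langle a\rangle\le(n+1)\langle\tilde c\rangle,\qquad\langle(\tilde c-\varepsilon/4)_+\rangle\le(n+1)\langle a\rangle.$$
In particular $d_\tau(a)<d_\tau(b_i)$. Choose $\delta>0$ with $\langle(\tilde c-\varepsilon/2)_+\rangle\le(n+1)\langle(a-\delta)_+\rangle$. Lemma 5 now supplies $a_i$ and $b_{i+1}$.

By (2) and (R1), $\langle(c-\varepsilon/2)_+\rangle\le\langle a_0+\dots+a_n\rangle$. So there is a $y$ with $y^*y=(c-\varepsilon)_+$ and $yy^*\in\operatorname{her}(\sum a_i)$. Take $b'=b_{n+1}$. ∎

## 5. Proof of Theorem A

Say that $\xi\in K_0(A)$ is *$(J,\gamma)$-large* if $\tau(\xi)>0$ for all $\tau\in T(A)$, and $\operatorname{rk}_\pi\xi>\gamma$ for all finite-dimensional irreducible $\pi$ with $\pi(J)\ne0$. Given such a $\xi$, call a positive matrix $c$ *small* if $\gamma d_\tau(c)<\tau(\xi)$ for all $\tau\in T(A)$.

**Lemma 7.** *Finite sums of small elements of $M_k(J)_+$ are dense in $M_k(J)_+$.*

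*Proof.* Let $\pi$ be irreducible with $\pi(J)\ne0$. Let $\omega$ be a vector state of $\pi$, and let $P\in A^{**}$ be its support, a minimal projection. We claim that $\gamma\tau(P)<\tau(\xi)$ for all $\tau\in T(A)$.

If $\pi$ is infinite-dimensional, then $\tau(P)=0$. If $\dim\pi=D<\infty$, write $\tau=t\operatorname{tr}_\pi+(1-t)\tau'$ with $\tau'$ disjoint from $\pi$. Then $\tau(P)=t/D$ and $\tau(\xi)\ge(t/D)\operatorname{rk}_\pi\xi$. Together with $\tau(\xi)>0$, this proves the claim.

Let $1-h$ be a strictly positive contraction in $\{x:\omega(x^*x)=\omega(xx^*)=0\}$. Then $h^j$ decreases to $P$. The open sets
$$\{\tau:\gamma\tau(h^j)<(1-1/j)\tau(\xi)\},\qquad j\ge2,$$
increase and cover the compact space $T(A)$, so one of them is all of $T(A)$. For that $j$, the element $(h^j-(1-1/j))_+$ is small and is not killed by $\pi$.

Thus the small elements generate an ideal containing $J$. For $c\in M_k(J)_+$ and $\varepsilon>0$, we can therefore write $(c-\varepsilon)_+$ as a finite sum $\sum z_i^*c_iz_i$ with each $c_i$ small. Every summand is small and lies in $M_k(J)$. ∎

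Let $R\in M_m(A)$ be a projection. An *isometry into $R$* is an $s\in RM_{m,k}(A)$ with $s^*s=1_k$. Its *complement* is $R-ss^*$.

**Proposition 8.** *Let $A$ be unital with $\dim_{\rm nuc}A\le n$. Let $R$ be full and let $\xi=[R]-k[1]$ be $(J,\gamma_n)$-large. Then every isometry $\bar s\in\bar RM_{m,k}(A/J)$ with full complement lifts to an isometry into $R$ with full complement.*

The proof corrects a lift $x$ by adding small elements to $x^*x$, one at a time. The approximate cokernel of $x$ always has trace at least $\tau(\xi)$, so there is no limit on the number of steps.

*Proof.* Call a lift $x\in RM_{m,k}(A)$ of $\bar s$ *admissible* if $bx=0$ for some full positive $b\in RM_m(A)R$.

*Step 1: trimming.* Suppose $x$ is a lift and $(\delta R-xx^*)_+$ is full, where $0<\delta\le1/2$. Choose a continuous $f$ with $0\le f\le1$, $f=0$ on $[0,\delta]$, and $f=1$ on $[2\delta,\infty)$. Then $x'=f(xx^*)x$ is admissible, and $0\le x^*x-x'^*x'\le2\delta$.

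*Step 2: an admissible contraction exists.* Let $x$ be any contractive lift, and let $I$ be the ideal generated by $(R/4-xx^*)_+$. Since the complement of $\bar s$ is full, $I+J=A$. Choose $u\in I$ with $0\le u\le1$ and $1-u\in J$. Then $xu$ is a contractive lift.

The element $(R/4-xu^2x^*)_+$ is nonzero in every irreducible representation $\pi$. If $\pi(I)\ne0$, this follows from $xu^2x^*\le xx^*$. If $\pi(I)=0$, its image is $\pi(R)/4$. Now apply Step 1.

*Step 3: adding a small element.* Let $x$ be admissible and let $c\in M_k(J)_+$ be small. We claim that $x^*x+c$ is a limit of elements $x'^*x'$ with $x'$ admissible.

For $0<\delta\le1/4$ put $b=(\delta R-xx^*)_+$. It is full because $x$ is admissible. Since $\delta R\le b+xx^*$,
$$d_\tau(b)\ge\tau(R)-k=\tau(\xi)>\gamma_nd_\tau(c).$$
Take $y$ and $b'$ from Proposition 6, with $\varepsilon=\delta$. Then $y\in RM_{m,k}(J)$, so $x+y$ is a lift.

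Whenever $ww^*\in\operatorname{her}(b)$, we have $w^*xx^*w\le\delta w^*w$. Taking $w=y$ gives
$$\|(x+y)^*(x+y)-x^*x-c\|\le\delta+2\sqrt{\delta\|c\|}.$$
Taking $w=b'$ gives $b'(x+y)(x+y)^*b'\le\delta b'^2$. As $b'$ is full, the inequality $(x+y)(x+y)^*\ge2\delta R$ fails in every irreducible representation. So $(2\delta R-(x+y)(x+y)^*)_+$ is full. Apply Step 1 and let $\delta\to0$.

*Step 4: conclusion.* Let $x_0$ be an admissible contraction. By Lemma 7, $1_k-x_0^*x_0$ is within $1/2$ of a finite sum of small elements of $M_k(J)_+$. Applying Step 3 to each in turn gives an admissible $x$ with $\|x^*x-1_k\|<1$. Then $s=x(x^*x)^{-1/2}$ is an admissible isometry, so its complement is full. ∎

We also need a standard construction. If $s,s'$ are close isometries into $R$, then
$$g=s's^*+(R-s's'^*)(R-ss^*)\tag{3}$$
is invertible in the corner of $R$, with $gs=s'$ and $g^*s'=s$. Its unitary part therefore carries $s$ to $s'$. It depends continuously on $s'$, and it equals $R$ modulo $J$ if $\bar s=\bar s'$.

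**Proof of Theorem A.** Part 1 is the case $J=A$ of part 2. Consider *pairs* $(p,v)$, where $p$ is a full projection of class $\xi$ and $v:\bar p\to e$ is an equivalence. Two pairs $(p,v)$ and $(p',v')$ are *isomorphic* if $v'^*v$ lifts to an equivalence $p\to p'$.

*Pairs exist.* Write $\xi=[R]-k[1]$. After adding free summands, $R$ is full and there is an equivalence $\phi:e\oplus1_k\to\bar R$. Proposition 8 lifts $\phi|_{1_k}$ to an isometry $s$ with full complement. Take $p=R-ss^*$.

*A difference invariant.* Given two pairs, choose an equivalence $w:p\oplus1_k\to p'\oplus1_k$. Let
$$\Delta\in K_1(A/J)/\operatorname{im}K_1(A)$$
be the class of the unitary $(v'\oplus1_k)\bar w(v^*\oplus1_k)$. It is independent of $w$ and $k$, additive along chains of pairs, and zero for isomorphic pairs.

*Every value occurs.* Fix $(p,v)$ and $u\in U_k(A/J)$. By Proposition 8, $\binom0{u^*}$ lifts to an isometry $s$ into $p\oplus1_k$ with full complement $p'$. Then $\bar p'=\bar p\oplus0$. Taking $v'=v$ and $w=\binom{p'}{s^*}$ gives $\Delta=[u]$.

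*Pairs with $\Delta=0$ are isomorphic.* Increase $k$ and change $w$ by a unitary over $A$, so that $\bar w^*(v'^*v\oplus1_k)$ has trivial $K_1$-class. After increasing $k$ again, this unitary is connected to the identity, so it lifts. We may thus assume that $\bar w=v'^*v\oplus1_k$.

The isometries $s_0=w\binom0{1_k}$ and $s_1=\binom0{1_k}$ into $R=p'\oplus1_k$ have full complements and agree modulo $J$. Put
$$A'=C([0,1],A),\qquad J'=C_0((0,1),J).$$
The linear path from $s_0$ to $s_1$ defines an isometry over $A'/J'$ with full complement. Moreover $\dim_{\rm nuc}A'\le2n+1$, and the constant class $\xi$ is $(J',\gamma_{2n+1})$-large. Proposition 8 gives a path of isometries from $s_0$ to $s_1$ that is constant modulo $J$.

Using (3) along this path, we obtain $u\in U(R)$ with $\bar u=\bar R$ and $us_0=s_1$. Then $uw=w'\oplus1_k$, where $w':p\to p'$ lifts $v'^*v$.

So the isomorphism classes of pairs form a torsor under $K_1(A/J)/\operatorname{im}K_1(A)$. Changing $v'$ by an element of $U(e)$ changes $\Delta$ by the class of that element. Forgetting $v$ proves the theorem. ∎

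**Proof of Corollary B.** Suppose $A$ has no finite-dimensional representation. Full projections have positive traces, so Theorem A(1) gives the last assertion.

Let $\mathcal S$ be the space of isometries in $M_{1+k,k}(A)$ with full complement. Proposition 8, applied to the restrictions $C(D^{j+1},A)\to C(S^j,A)$, shows that $\mathcal S$ is weakly contractible. By (3), the orbit map $U_{1+k}(A)\to\mathcal S$ is a surjective fibre bundle with fibre $U_1(A)$. Hence $U_1(A)\to U_{1+k}(A)$ is a weak equivalence for all $k$.

Conversely, suppose there is a unital homomorphism $A\to M_D$. The class $[1]\in K_0(A)=\pi_{2j-1}(U_\infty(A))$ maps to an element of infinite order in $\pi_{2j-1}(U)$. For $j>D$ the group $\pi_{2j-1}(U(D))$ is finite, so this class does not come from $U_1(A)$. ∎

## 6. All modules over the quantum spaces

A *noncommutative torus* is a twisted group C\*-algebra of some $\mathbb Z^j$, $j\ge0$; the trivial twist is allowed. We use three properties.

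- It has finite nuclear dimension. Indeed, it is a quotient of the C\*-algebra of a finitely generated nilpotent group, and these have finite nuclear dimension [EM].
- Every nonzero projection over it is full. The ideal it generates is invariant under the gauge group, which is connected and acts ergodically.
- Every nonzero quotient has a tracial state. Average a state over the commuting inner automorphisms given by the generators.

Let $\Lambda$ be a finite poset and $(g_\lambda)_{\lambda\in\Lambda}$ a family of projections in a unital algebra $A$. For a down-set $\Sigma\subset\Lambda$, let $I_\Sigma$ be the ideal generated by the $g_\lambda$ with $\lambda\in\Sigma$. We call $A$ *stratified* if:

- **(S1)** $I_\Lambda=A$ and $I_{\Sigma\cap\Sigma'}=I_\Sigma\cap I_{\Sigma'}$.
- **(S2)** Each $C_\lambda=g_\lambda Ag_\lambda/g_\lambda I_{<\lambda}g_\lambda$ is a noncommutative torus.
- **(S3)** If $\mu<\lambda$, then $k\langle g_\mu\rangle\le\langle g_\lambda\rangle$ for all $k$.

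Such an $A$ has finite nuclear dimension. Let $\Sigma^\circ$ be the set of non-maximal elements of $\Sigma$. By (S1), $I_\Sigma/I_{\Sigma^\circ}$ is Morita equivalent to $\bigoplus_{\lambda\in\max\Sigma}C_\lambda$. This gives a map
$$\rho_\Sigma:K_*(I_\Sigma)\to\bigoplus_{\lambda\in\max\Sigma}K_*(C_\lambda).$$
A nonzero projection $p$ has three invariants:

- its *support*, the least $\Sigma$ such that $p$ has entries in $I_\Sigma$;
- its class $\xi\in K_0(I_\Sigma)$;
- its *symbols*, the induced modules $E_\lambda$ over $C_\lambda$ for $\lambda\in\max\Sigma$.

**Theorem D.** *Let $A$ be stratified and let $\Sigma\neq\emptyset$ be a down-set. A triple $(\Sigma,\xi,(E_\lambda))$ comes from a module if and only if every $E_\lambda$ is nonzero and $\rho_\Sigma\xi=([E_\lambda])_\lambda$. The isomorphism classes of modules with a given triple form a torsor under*
$$\Big(\bigoplus_{\lambda\in\max\Sigma}K_1(C_\lambda)\Big)\Big/\Big(\rho_\Sigma K_1(I_\Sigma)+\sum_\lambda\operatorname{im}\operatorname{Aut}E_\lambda\Big).$$
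*All the algebras in (1), and their twisted versions, are stratified.*

*Proof of the classification.* The corner $A_\Sigma$ of $\bigoplus_{\lambda\in\max\Sigma}g_\lambda$ is unital and Morita equivalent to $I_\Sigma$. Let $J\subset A_\Sigma$ correspond to $I_{\Sigma^\circ}$. By (S3), every tracial state of $A_\Sigma$ vanishes on $J$. Hence so does every finite-dimensional representation.

Every simple quotient $Q$ of $A_\Sigma$ also kills $J$. To see this, choose $\mu\in\Sigma$ minimal such that $g_\mu$ is nonzero over $Q$. Then $Q$ is Morita equivalent to a quotient of $C_\mu$. So $Q$ has a tracial state, which is faithful by simplicity.

Consequently a projection over $A_\Sigma$ is full exactly when it is full modulo $J$. This holds exactly when all its symbols are nonzero, that is, when its support is $\Sigma$.

If the $E_\lambda$ are nonzero and represent $\rho_\Sigma\xi$, then $\xi$ is strictly positive on all tracial states of $A_\Sigma$. Now apply Theorem A(2) to $(A_\Sigma,J)$. Its rank hypothesis is vacuous.

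*The multipullback algebras are stratified.* Following [HNPSZ], $\mathcal T^\ell_\theta$ is universal for isometries $w_1,\dots,w_\ell$ with
$$w_iw_j=e^{2\pi i\theta_{ij}}w_jw_i,\qquad w_i^*w_j=e^{-2\pi i\theta_{ij}}w_jw_i^*\qquad(i\ne j).$$
Put $g_F=\prod_{j\notin F}(1-w_jw_j^*)$ for $F\subset\{1,\dots,\ell\}$. The sphere $C(S^{2\ell-1}_{H,\theta})$ is the quotient by the ideal generated by $g_\emptyset$. The projective space $C(\mathbb P^{\ell-1}_\theta(\mathcal T))$ is the fixed-point algebra of the sphere under the diagonal circle action. Let $\Lambda$ be the poset of subsets $F$, omitting $\emptyset$ in the last two cases.

The algebra $\mathcal T^\ell_\theta$ is the C\*-algebra of Sheu's amenable groupoid $(\mathbb Z^\ell\ltimes\overline{\mathbb Z}^\ell)|_{\overline{\mathbb N}^\ell}$ [Sh1], twisted by the cocycle of $\theta$ on $\mathbb Z^\ell$. Here $\overline{\mathbb N}=\{0,1,\dots,\infty\}$. Indeed, the natural surjection is gauge-equivariant and injective on the fixed-point algebra $C(\overline{\mathbb N}^\ell)$. For the sphere, delete the orbit $\mathbb N^\ell$. For the projective space, also keep only the translations with coordinate sum zero.

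In each case the orbits are the sets $O_F=\{x:x_j=\infty\iff j\in F\}$. The projection $g_F$ is the indicator function of $\{x:x_j=0\text{ for }j\notin F\}$. This set meets exactly the orbits $O_{F'}$ with $F'\subset F$, and it meets $O_F$ in one point. So $I_\Sigma$ is the ideal of the open invariant set $\bigcup_{F\in\Sigma}O_F$, and $C_F$ is the twisted algebra of a free abelian isotropy group. This gives (S1) and (S2).

For (S3), let $F'\subsetneq F$ and $j\in F\setminus F'$. The projections $e_a=w_j^ag_{F'}w_j^{*a}$, $a\geq0$, are orthogonal and lie under $g_F$. In $\mathcal T^\ell_\theta$ and in the sphere, each is equivalent to $g_{F'}$.

In the projective space, $w_j^aw_i^{*a}g_{F'}$ shows that $e_a\sim w_i^aw_i^{*a}g_{F'}$ for $i\in F'$. Every point in the support of $g_{F'}$ has an infinite coordinate in $F'$. Hence
$$g_{F'}\le\sum_{i\in F'}w_i^{a_i}w_i^{*a_i}g_{F'}$$
for any exponents $a_i$. Using distinct exponents throughout gives (S3).

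*The algebras $C(G_q/H_q)$ are stratified.* We use the following results of Soibelman, Dijkhuizen–Stokman and Neshveyev–Tuset [NT, §§1–4]. Let $T$ be the maximal torus. The subgroup $H$ determines a set $S$ of simple roots, the set $W^S$ of minimal coset representatives, and a $d$-torus $Z=T/(T\cap H)$.

- The irreducible representations of $A=C(G_q/H_q)$ are the $\pi_{w,t}$ with $w\in W^S$ and $t\in Z$.
- There is a composition series with subquotients $C(Z)\otimes\mathcal K(\mathcal H_w)$, one for each $w$.
- $A$ contains the algebra $A_0$ of the corresponding flag manifold, which is the case where $Z$ is a point. The representation $\pi_{w,t}$ restricts to $\pi_w$ on $A_0$.
- The closure of $w$ in $\hat A_0=W^S$ is $\{v:v\le w\}$ for the Bruhat order.

Let $\Lambda$ be $W^S$ with the reversed Bruhat order. The algebra $A_0$ is AF, being an iterated extension of elementary algebras. So its ideal with spectrum $\{v:v\ge w\}$ contains a projection $g_w$ such that $\pi_w(g_w)$ has rank one. Take $g_e=1$.

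The projection $\pi_{v,t}(g_w)$ is nonzero exactly when $v\ge w$. Thus $I_\Sigma$ has spectrum $\Sigma\times Z$, and $C_w=C(Z)$. This gives (S1) and (S2).

The only closed point in the spectrum of the type I algebra $g_wA_0g_w$ is $w$. So its only tracial state is $\pi_w$, which vanishes on $g_v$ for $v>w$. Now (R2) with $n=0$ gives (S3). ∎

Without a twist, all the data in Theorem D belong to classical topology. Let $X$ be the classical space: $\overline{\mathbb D}^d$, its boundary, $\partial(\overline{\mathbb D}^{d+1})/U(1)=\mathbb CP^d$, or $G/H$. In the first three cases put $X_F=\{z:|z_j|=1\iff j\in F\}$. In the last, let $X_w$ be the preimage of the Schubert cell of $w$. Each stratum is a torus times an open polydisc, and $X_\Sigma=\bigcup_{\lambda\in\Sigma}X_\lambda$ is open.

**Proposition 9.** *In the untwisted cases, $\rho_\Sigma$ is isomorphic to the restriction map $K_c^*(X_\Sigma)\to\bigoplus_{\lambda\in\max\Sigma}K_c^*(X_\lambda)$ in compactly supported K-theory.*

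*Proof.* We follow the deformation argument of Nagy and [NT, §§5–6]. Let $\mathcal D$ be the section algebra of the field of closed quantum discs joining $\mathcal T$ to $C(\overline{\mathbb D})$. Let $\mathcal D_0$ be its ideal of open discs, so that $\mathcal D/\mathcal D_0=C([0,1]\times\mathbb T)$. Evaluations of $\mathcal D_0$, and of fields of tensor products of open quantum discs, are KK-equivalences [NT, §6].

In the multipullback cases, replace $(\mathcal T,\mathcal K)$ by $(\mathcal D,\mathcal D_0)$ in $\sum_{F\in\Sigma}\mathcal T^{\otimes F}\otimes\mathcal K^{\otimes F^c}$, and take the quotient and fixed points as before. This gives algebras $\mathcal I_\Sigma$ mapping onto both $I_\Sigma$ and $C_0(X_\Sigma)$. The subquotient for a single $F$ is $C([0,1]^F\times\mathbb T^j)\otimes\mathcal D_0^{\otimes F^c}$. Here $j=|F|$, except in the projective case, where setting one circle coordinate to $1$ gives $j=|F|-1$.

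For $G/H$, take the continuous field over $[q,1]$ from [NT, §5], on which the maps $\pi_{w,t}$ vary continuously. Let $\mathcal I_\Sigma$ consist of the sections killed by all $\pi_{w,t}$ with $w\notin\Sigma$. A fibrewise surjective $C[q,1]$-linear homomorphism is surjective, and taking fibres is exact. Downward induction on $\Sigma$, using the composition series of [NT, Theorem 3.1], shows that $\mathcal I_\Sigma$ has end fibres $I_\Sigma$ and $C_0(X_\Sigma)$. It also shows that the subquotient for a single $w$ is $C(Z)$ tensored with a field of open quantum polydiscs.

In all cases both evaluations are K-isomorphisms on each single-stratum subquotient. The five lemma finishes the proof. ∎

If $d\le2$ and there is no twist, the symbols are determined by $\xi$ and the torsors are trivial. So over $\mathbb P^2(\mathcal T)$ and $SU_q(3)$, a module is determined by $(\Sigma,\xi)$. For $\mathbb P^1(\mathcal T)$ we recover the list in [Sh1].

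## 7. Proofs of Theorems C and E

In each example $\Lambda$ has a greatest element, whose projection is $1$. The symbol map $\sigma:A\to C$ is the quotient onto the corresponding torus.

**Lemma 10.** *$\sigma_*K_0(A)=\mathbb Z[1]$ and $\sigma_*K_1(A)=0$.*

*Proof.* The algebra $\mathcal T^d_\theta$ is an iterated Pimsner–Voiculescu Toeplitz algebra over $\mathbb C$. Hence $K_0=\mathbb Z[1]$ and $K_1=0$.

For the projective space, $\sigma$ factors through the chart $x_1=\infty$, which is an algebra $\mathcal T^d_{\theta'}$.

For the sphere, the six-term sequence shows that $K_0$ is generated by $[1]$. It also shows that $K_1$ is generated by $w_1g_{\{1\}}+1-g_{\{1\}}$, which has index $\pm1$. The symbol of this unitary is $1$, since $d\ge2$.

For $G_q/H_q$, the map $K^*(Z)\to K^*(T)$ is injective, so it suffices to treat $C(G_q)\to C(T)$. Let $\ell=\operatorname{rank}G$. Since $G$ is simply connected, $T$ is the product of the simple coroot circles. The map therefore factors through $\pi_{s_1}\otimes\dots\otimes\pi_{s_\ell}:C(G_q)\to\mathcal T^{\otimes\ell}$. ∎

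**Proof of Theorem C.** A module of positive rank has support $\Lambda$. By Theorem D and Lemma 10, the modules of class $\xi$ are in bijection with
$$\bigsqcup_{E}\ K_1(C)/\operatorname{im}\operatorname{Aut}E,\tag{4}$$
where $E$ runs over the isomorphism classes of $C$-modules of class $r[1]$. The bijection depends on a choice of base point in each torsor.

For part 1, consider the fibration
$$\operatorname{Map}(\mathbb T^d,U/U(r))\to\operatorname{Map}(\mathbb T^d,BU(r))\to\operatorname{Map}(\mathbb T^d,BU).$$
The components of the middle space lying over the trivial component are the stably trivial bundles $E$ of rank $r$. The map on fundamental groups at $E$ is $\pi_0\operatorname{Aut}E\to K^1(\mathbb T^d)$. The exact homotopy sequence therefore identifies $\pi_0$ of the fibre with (4). For $r=1$ and $d\ge1$, this is $K^1(\mathbb T^d)/H^1(\mathbb T^d)\cong\mathbb Z^{2^{d-1}-d}$.

For part 2, suppose first that $\kappa=\infty$. Every finite-dimensional representation of $A$ factors through $C$, so there are none. Theorem A(1) gives exactly one module.

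Now let $\kappa<\infty$. Then $C$ is $\kappa$-homogeneous over a $d$-torus $Z$. Its Dixmier–Douady class is torsion, hence zero. So $C$ is Morita equivalent to $C(Z)$, and the modules $E$ in (4) become bundles of rank $k=\kappa r$. At least one exists, coming from $C^r$.

The map $BU(k)\to BU$ is $(2k+1)$-connected. If $2k\ge d$, it follows that $E$ is unique and $\operatorname{Aut}E\to K^1(Z)$ is onto. So (4) is a point.

Suppose $2k<d$. View $u\in K^1(Z)$ as a class $\hat u\in K^0(Z\times S^1)$ vanishing on $Z$, and consider
$$u\longmapsto c_{k+1}([E]+\hat u)\in H^{2k+2}(Z\times S^1;\mathbb Q).$$
This map has three properties.

- It is additive, because $c_{k+1}(E)=0$ and products of classes vanishing on $Z$ are zero.
- It is nonzero on any $u$ whose Chern character is nonzero and concentrated in degree $2k+1$. Such a $u$ exists since $2k+1\le d$.
- It vanishes on $\operatorname{Aut}E$, because then $[E]+\hat u$ is the class of a bundle of rank $k$, obtained by clutching.

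Hence $K^1(Z)/\operatorname{im}\operatorname{Aut}E$ is infinite. ∎

**Proof of Theorem E.** Decompose $\ell^2(\mathbb N^{d+1})=\bigoplus_kH_k$ by total degree. Circle-invariant operators are block diagonal, so there is a homomorphism
$$C(\mathbb P^d(\mathcal T))\to\prod_kB(H_k)\Big/\bigoplus_kB(H_k).$$
The image of a projection $p$ lifts to a sequence of projections, whose ranks $h_p(k)$ are well defined for large $k$. This gives a homomorphism $h$ from $K_0$ to germs of integer sequences. It sends positive classes to eventually nonnegative sequences.

Choose $F_0\subset\dots\subset F_d$ with $|F_j|=j+1$. Then $h_{g_{F_j}}(k)=\binom{k+j}{j}$, and these form a basis of the integer-valued polynomials of degree at most $d$. Since $K_0\cong\mathbb Z^{d+1}$ [HNPSZ], the classes $[g_{F_j}]$ span a subgroup of finite index. So $h$ takes values in those polynomials. It is onto, and hence an isomorphism.

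Thus every nonzero positive class has positive leading coefficient. Conversely, a class with positive leading coefficient is $\sum_{i\le j}m_i[g_{F_i}]$ with $m_j>0$. By (S3), $\sum_{i<j}|m_i|\langle g_{F_i}\rangle\le\langle g_{F_j}\rangle$, so the class is positive. ∎

## References

- [AP] C. Akemann, G. Pedersen, *Ideal perturbations of elements in C\*-algebras*, Math. Scand. 41 (1977).
- [DHMZ] F. D'Andrea, P. M. Hajac, T. Maszczyk, B. Zieliński, *Quantum CW-complexes in a Waldhausen category for unital C\*-algebras*, arXiv:2002.09015.
- [EHSSTW] S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis, S. White, *Regular simple nuclear C\*-algebras*, arXiv:2610.09390.
- [EM] C. Eckhardt, P. McKenney, *Finitely generated nilpotent group C\*-algebras have finite nuclear dimension*, J. Reine Angew. Math. 738 (2018).
- [HNPSZ] P. M. Hajac, R. Nest, D. Pask, A. Sims, B. Zieliński, *The K-theory of twisted multipullback quantum odd spheres and complex projective spaces*, J. Noncommut. Geom. 12 (2018); arXiv:1512.08816.
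- [J] X. Jiang, *Nonstable K-theory for $\mathcal Z$-stable C\*-algebras*, preprint, 1997.
- [NT] S. Neshveyev, L. Tuset, *Quantized algebras of functions on homogeneous spaces with Poisson stabilizers*, Comm. Math. Phys. 312 (2012); arXiv:1103.4346.
- [OAI] OpenAI, *Nuclear dimension and Jiang–Su stability without elementary subquotients*, preprint, September 2026, github.com/openai/math.
- [OPR] E. Ortega, F. Perera, M. Rørdam, *The corona factorization property, stability, and the Cuntz semigroup of a C\*-algebra*, Int. Math. Res. Not. (2012).
- [Ph] N. C. Phillips, *Cancellation and stable rank for direct limits of recursive subhomogeneous algebras*, Trans. Amer. Math. Soc. 359 (2007).
- [PI] *Proper infiniteness does not imply $K_1$-injectivity*, arXiv:2612.11305.
- [Ri] M. Rieffel, *Projective modules over higher-dimensional noncommutative tori*, Canad. J. Math. 40 (1988).
- [Ro] L. Robert, *Nuclear dimension and n-comparison*, Münster J. Math. 4 (2011); arXiv:1002.2180.
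- [RT] L. Robert, A. Tikuisis, *Nuclear dimension and $\mathcal Z$-stability of non-simple C\*-algebras*, Trans. Amer. Math. Soc. 369 (2017).
- [Sh1] A. J.-L. Sheu, *Projective modules over quantum projective line*, arXiv:1605.01968.
- [Sh2] A. J.-L. Sheu, *Vector bundles over multipullback quantum complex projective spaces*, arXiv:1705.04611.
- [Sh3] A. J.-L. Sheu, *Projections over quantum homogeneous odd-dimensional spheres*, arXiv:1903.02989.
- [WZ] W. Winter, J. Zacharias, *The nuclear dimension of C\*-algebras*, Adv. Math. 224 (2010).
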